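\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The Dimension of the Space of Convex Partitions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{defin}{\bf Definition}[section]
\newtheorem{pro}{\bf Proposition}[section]
\newtheorem{cor}{\bf Corollary}[theorem]
\newtheorem{rem}{\bf Remark}[section]
\newtheorem{exa}{\bf Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Proof}{\noindent{\bf Proof. \ }}
\newcommand{\Q}{\hfill$\Box$\medskip}

\begin{document}

\maketitle

\begin{abstract}
The partitions of $\R^d$ into $n$ convex regions form a space of finite dimension. This dimension is $n-1$ for the line and, when $n\ge 3$, it is $4n-7$ for the plane.

For $d\ge 3$ even its order of growth has been unknown. Le\'on and Ziegler conjectured that for $d=3$ it equals $4n-5$, the dimension of the space of power diagrams.

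We disprove this conjecture by showing that the dimension is at least of order $n^{3/2}$ for every $d\ge 3$. For every fixed $d\ge 7$ we prove that its order is exactly $n^2$. The same construction shows that for $d\ge 8$ convex partitions have $2^{\Theta(n^2)}$ different adjacency graphs.
\end{abstract}

\section{Introduction.}

\subsection{Origin of the problem.}

In 2006 R.~Nandakumar and N.~Ramana Rao asked whether every convex polygon can be cut into $n$ convex pieces of equal area and equal perimeter \cite{NR}. The topological work on this question and its higher dimensional versions \cite{KHA,BZ} uses special families of partitions which are easy to parametrise. The space of all convex partitions is much harder to describe (see the survey \cite{RS}). Its study was begun by E.~Le\'on and G.~M.~Ziegler \cite{Leon,LZ}.

\begin{defin}[Le\'on, Ziegler \cite{LZ}]
A convex $n$-partition of $\R^d$ is a list $\PP=(P_1,\ldots,P_n)$ of pairwise disjoint nonempty open convex sets, called regions, whose closures cover $\R^d$. The space of all such lists is denoted by $\C(\R^d,n)$.
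\end{defin}

They showed that $\C(\R^d,n)$ is a finite union of semialgebraic pieces. It therefore has a dimension, which is the largest number of independent parameters in a family of convex $n$-partitions.

On the line we only have to choose $n-1$ points. In the plane, take a partition with three unbounded regions in which three edges meet at every vertex, at angles less than $\pi$. It has $2n-5$ vertices and three rays. We can move each vertex and turn each ray a little, which gives $2(2n-5)+3$ parameters. This is the maximum.

\begin{theorem}[Le\'on, Ziegler {\cite[Theorem 6.1]{LZ}}]
For $n\ge 3$ the space $\C(\R^2,n)$ has dimension $4n-7$.
\end{theorem}

In three dimensions this way of counting breaks down. The number of vertices can be quadratic in $n$, but so can the number of equations which keep the faces flat, and these equations are in general dependent.

\subsection{Regular partitions and the dimension conjecture.}

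There is one class of partitions whose parameters can be counted for all $d$.

\begin{defin}
A convex $n$-partition is regular (or is a power diagram) if there are affine functions $f_1,\ldots,f_n$ such that
$$P_i=\{x: f_i(x)>f_j(x) \mbox{ for all } j\ne i\}.$$
\end{defin}

Adding the same affine function to all $f_i$, or multiplying them by the same positive number, does not change the partition. This explains the following formula.

\begin{theorem}[Le\'on, Ziegler {\cite[Theorem 6.2]{LZ}}]
For $d,n\ge 2$ the regular $n$-partitions of $\R^d$ form a space of dimension $(d+1)(n-1)-1$.
\end{theorem}

For $d=2$ this is $3n-4$, so for large $n$ the regular partitions are a small part of $\C(\R^2,n)$. There is a good reason to expect the opposite in higher dimensions. Call a face-to-face partition with at least one vertex {\it simple} if each of its faces of codimension $k$ lies in exactly $k+1$ closed regions. For $d\ge 3$ every simple partition is regular \cite{Aur,Ryb}. Since simplicity looks like a condition of general position, one expects the regular partitions to have the greatest number of parameters. Le\'on and Ziegler conjectured this for $d=3$ (\cite{Leon}; see also \cite[Section 6]{LZ}):
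\begin{equation}\label{conj}
\dim\C(\R^3,n)=4n-5 .
\end{equation}
As far as we know, the best bounds available for fixed $d\ge 3$ were linear in $n$ from below and quadratic from above.

\subsection{Results and method.}

We show that (\ref{conj}) is false for $n=1873$ and for all $n\ge 2065$, and that no linear formula can replace it. More precisely, we prove in Theorem \ref{main} that
$$
d\binom n2\ \ge\ \dim\C(\R^d,n)\ \ge\ (1-o(1))\cdot
\begin{cases}
n^{3/2}/(6\sqrt3) & \mbox{for } d\ge 3,\\
n^{5/3}/32 & \mbox{for } d\ge 5,\\
n^{2}/144 & \mbox{for } d\ge 7.
\end{cases}
$$
This determines the order of growth for every fixed $d\ge 7$. For $3\le d\le 6$ we do not determine the exact order.

Here is the idea for $d=3$. Take a polyhedral saddle surface. Cut the space above it by planes $x=\mathrm{const}$ and the space below it by planes $y=\mathrm{const}$. If the saddle is suitably placed, all the pieces are convex and every upper piece touches every lower piece. Crossed families of this kind are familiar from the work of B.~Chazelle \cite{Ch}. Now insert convex regions, which we call {\it lenses}, between the two families, so that only isolated patches of the saddle survive. We call these patches {\it pockets}. Combinatorially a pocket is the square $|x|+|y|\le L$ subdivided by the integer grid (Figure \ref{pocket}).

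\begin{figure}[h]
\centering
{\unitlength=1mm
\begin{picture}(60,48)
\put(30,6){\line(0,1){36}}
\put(24,12){\line(0,1){24}}\put(36,12){\line(0,1){24}}
\put(18,18){\line(0,1){12}}\put(42,18){\line(0,1){12}}
\put(12,24){\line(1,0){36}}
\put(18,18){\line(1,0){24}}\put(18,30){\line(1,0){24}}
\put(24,12){\line(1,0){12}}\put(24,36){\line(1,0){12}}
\thicklines
\put(12,24){\line(1,1){18}}\put(12,24){\line(1,-1){18}}
\put(48,24){\line(-1,1){18}}\put(48,24){\line(-1,-1){18}}
\put(30,42){\line(0,1){5}}\put(30,1){\line(0,1){5}}
\put(7,24){\line(1,0){5}}\put(48,24){\line(1,0){5}}
\put(14,39){\makebox(0,0){lens}}\put(46,39){\makebox(0,0){lens}}
\put(14,9){\makebox(0,0){lens}}\put(46,9){\makebox(0,0){lens}}
\end{picture}}
\caption{A pocket with $L=3$.}\label{pocket}
\end{figure}

The resulting partition is regular. It is closely related, by duality, to the construction of E.~Nevo, F.~Santos and S.~Wilson \cite{NSW}, who cut holes shaped like Aztec diamonds in the join of two paths and obtain $4$-polytopes with $n$ vertices and $\Theta(n^{3/2})$ nonsimplicial facets. Our exponent $3/2$ comes from the same balance of parameters as theirs.

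The new point is that every pocket can be bent while its boundary stays fixed. If $F$ is continuous and is affine between consecutive integers, then the function
$$F(L-|y|)-F(|x|)$$
is affine on each cell of the grid and vanishes on the boundary of the square. This is a discrete form of the classical failure of uniqueness in the Dirichlet problem for the equation $\psi_{xy}=0$ \cite{BD,John}. Adding a small function of this form to the height of a pocket keeps all regions convex. A $K\times K$ array of pockets has $K^2L$ such parameters, although it needs only $(K+1)^2$ lenses and $4KL$ other regions.

In higher dimensions we let $x$ and $y$ be vectors. The number of pockets can then be quadratic in the total number of regions, and this gives the sharp order for $d\ge 7$.

Section 2 contains the preliminaries. The bending is described in Section 3 and the pockets are constructed in Section 4. In Section 5 we count parameters, and we also apply the construction to adjacency graphs.

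\section{Convex partitions.}

\subsection{Walls and dimension.}

We recall the description of partitions by hyperplanes from \cite{LZ}, in the form which we need. We use two facts about semialgebraic sets: a set defined by a first order formula over $\R$ is semialgebraic, and an injective semialgebraic map preserves dimension \cite[Proposition 2.2.4 and Theorem 2.8.8]{BCR}.

Two regions $P_i$ and $P_j$ are {\it adjacent} if $\overline{P_i}\cap\overline{P_j}$ has dimension $d-1$. This intersection is then called a {\it wall}. The adjacent pairs are the edges of the {\it adjacency graph} of the partition. For an adjacent pair let $\ell_{ij}$ be the affine function which vanishes on the wall, is positive on $P_i$, and has coefficient vector in the unit sphere $S^d\subset\R^{d+1}$. For all other pairs put $\ell_{ij}=0$. Thus $\ell_{ji}=-\ell_{ij}$.

\begin{pro}\label{coord}
The map $\PP\mapsto(\ell_{ij})_{i<j}$ is a bijection from $\C(\R^d,n)$ onto a semialgebraic subset of $(S^d\cup\{0\})^{\binom n2}$.
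\end{pro}

\Proof For each $j\ne i$ choose an open halfspace which contains $P_i$ and misses $P_j$. The intersection of these halfspaces is open and misses $\overline{P_j}$ for all $j\ne i$. So it lies in $\overline{P_i}$, and hence equals $P_i$. Therefore $\overline{P_i}$ is a polyhedron. Each of its facets is covered by the closures of the other regions, and so contains a wall. It follows that
$$P_i=\{x:\ \ell_{ij}(x)>0 \mbox{ for all $j$ with } \ell_{ij}\ne 0\},$$
which proves injectivity. A tuple belongs to the image exactly when the sets given by this formula form a partition whose adjacent pairs are those with $\ell_{ij}\neq 0$. This is a first order condition.
\Q

The dimension of $\C(\R^d,n)$ is the dimension of this semialgebraic set. In particular,
\begin{equation}\label{upper}
\dim\C(\R^d,n)\le d\binom n2 .
\end{equation}

\begin{rem}\rm
This number is also the covering dimension of $\C(\R^d,n)$ with the symmetric difference metric of \cite{LZ}. Indeed, the tuples with a given adjacency graph form a countable union of compact semialgebraic sets. On each of these the inverse of our bijection is continuous, hence an embedding, and the countable sum theorem of dimension theory applies.
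\end{rem}

Let $O\subset\R^N$ be an open ball. A family of partitions $\PP(t)$, $t\in O$, is {\it semialgebraic} if all the sets $\{(t,x):x\in P_i(t)\}$ are semialgebraic.

\begin{pro}\label{family}
If there is a semialgebraic family of pairwise distinct convex $n$-partitions of $\R^d$ indexed by an open ball in $\R^N$, then $\dim\C(\R^d,n)\ge N$. Moreover, $\dim\C(\R^d,n)$ is nondecreasing in $d$ and in $n$.
\end{pro}

\Proof The functions $\ell_{ij}$ of $\PP(t)$ are defined in terms of $t$ by a first order formula. So the family gives an injective semialgebraic map from the ball to the set of Proposition \ref{coord}.

Multiplying all regions by $\R$ is an injective semialgebraic map $\C(\R^d,n)\to\C(\R^{d+1},n)$. To increase $n$, project $P_n$ to the first coordinate axis. Let $m$ be the midpoint of the image if it is bounded, its point at distance $1$ from the end if it is a ray, and $0$ if it is the whole line. Cutting $P_n$ by the hyperplane $x_1=m$ gives an injective semialgebraic map $\C(\R^d,n)\to\C(\R^d,n+1)$.
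\Q

\subsection{Polyhedral functions.}

Let $Z\subset\R^m$ be a closed convex polyhedron with nonempty interior, possibly the whole space. A {\it polyhedral function} on $Z$ is a maximum $f=\max_r f_r$ of finitely many affine functions. Its {\it cells} are those sets $Z_r=\{x\in Z:f(x)=f_r(x)\}$ which have nonempty interior, taken without repetitions. The cells are convex polyhedra with disjoint interiors, and they cover $Z$. We write $|f|$ for their number.

We say that a function is {\it affine on a set} if it agrees there with an affine function. The set need not be convex. The following fact is standard.

\begin{pro}\label{perturb}
Let $f$ be a polyhedral function on $Z$. Let $W$ be a finite dimensional vector space of continuous functions on $Z$ which are affine on every cell of $f$. Then $f+\psi$ is convex for all $\psi$ in a neighbourhood of $0$ in $W$.
\end{pro}

\Proof Let $\psi_r$ be the affine function which agrees with $\psi$ on the cell $Z_r$. It depends linearly on $\psi$. If $Z_r\cap Z_s$ has dimension $m-1$, then $\psi_s-\psi_r$ vanishes on the hyperplane $f_s=f_r$. Hence
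$$\psi_s-\psi_r=\mu_{rs}(\psi)\,(f_s-f_r)$$
for a linear form $\mu_{rs}$ on $W$. Suppose that $|\mu_{rs}(\psi)|<1$ for all such pairs.

Consider a segment in the interior of $Z$ which lies in none of the hyperplanes $f_r=f_s$ and meets no intersection of cells of dimension less than $m-1$. When it passes from $Z_r$ to $Z_s$ the slope of $f$ increases, and the slope of $f+\psi$ changes by $1+\mu_{rs}(\psi)>0$ times the same amount. So $f+\psi$ is convex on this segment. Every segment in $Z$ is a limit of such segments, and $f+\psi$ is continuous.
\Q

\section{Bending of walls.}

Let $X=\R^p$ and $Y=\R^q$, where $p,q\ge 1$. We write the points of $\R^{p+q+1}$ as $(x,y,z)$ with $x\in X$, $y\in Y$, $z\in\R$. Fix three polyhedral functions
$$G=\max_i g_i \mbox{ on } X,\qquad H=\max_j h_j \mbox{ on } Y,\qquad \Lambda=\max_r\lambda_r \mbox{ on } X\times Y,$$
written with one affine function for each cell. Denote their cells by $X_i$, $Y_j$ and $Z_r$. Put
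$$\Phi(x,y)=G(x)+H(y)-\Lambda(x,y),\qquad \Phi^{\pm}=\max(\pm\Phi,0).$$

\begin{defin}
A bending of $(G,H,\Lambda)$ is a continuous function $\psi$ on $X\times Y$ which vanishes on $\{\Phi\le 0\}$ and is affine on each of the sets
$$E_{ij}=(X_i\times Y_j)\cap\{\Phi\ge 0\}.$$
\end{defin}

Every bending is semialgebraic, and the bendings form a finite dimensional vector space $W$. Consider the two functions
\begin{align*}
U&=H-G+\Phi^-=\max(H-G,\ \Lambda-2G),\\
D&=H-G-\Phi^-=\min(H-G,\ 2H-\Lambda).
\end{align*}
For $\psi\in W$ define the {\it upper regions}, the {\it lower regions} and the {\it lenses} by
\begin{align*}
P_i(\psi)&=\{(x,y,z):\ x\in\Int X_i,\ \ z>(U+\psi)(x,y)\},\\
Q_j(\psi)&=\{(x,y,z):\ y\in\Int Y_j,\ \ z<(D+\psi)(x,y)\},\\
R_r&=\{(x,y,z):\ (x,y)\in\Int Z_r,\ \ D(x,y)<z<U(x,y)\}.
\end{align*}
The lenses do not depend on $\psi$. Let $\PP(\psi)$ be the list of all these sets, with the empty lenses omitted.

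\begin{theorem}\label{bend}
There is an open ball $O$ about $0$ in $W$ such that $\PP(\psi)$, $\psi\in O$, is a semialgebraic family of pairwise distinct convex partitions of $\R^{p+q+1}$.
\end{theorem}

\Proof All the listed sets are open and nonempty, and they depend semialgebraically on $\psi$. We have $D\le U$. At the points where $D<U$ we have $\Phi<0$, and so $\psi=0$. Thus the lenses lie between the graphs of $D+\psi$ and $U+\psi$. It follows that the sets are pairwise disjoint, and that they cover everything outside these two graphs and finitely many vertical hyperplanes. So their union is dense.

The inequalities $D<z<U$ and $2H-\Lambda<z<\Lambda-2G$ each force $\Phi<0$, and they coincide when $\Phi<0$. Therefore
$$R_r=\{(x,y,z):\ (x,y)\in\Int Z_r,\ \ 2H-\lambda_r<z<\lambda_r-2G\}.$$
This set is convex because $G$ and $H$ are convex.

On the polyhedron $X_i\times Y$ the function $U$ is the maximum of the affine functions $h_j-g_i$ and $\lambda_r-2g_i$. The set where $h_j-g_i$ attains this maximum is $E_{ij}$. The set where $\lambda_r-2g_i$ attains it is contained in $\{\Phi\le0\}$. Every bending is affine on the sets of both kinds. By Proposition \ref{perturb}, $U+\psi$ is convex on $X_i\times Y$ for all sufficiently small $\psi$, and then $P_i(\psi)$ is convex.

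On $X\times Y_j$ the function $-D$ is the maximum of the affine functions $g_i-h_j$ and $\lambda_r-2h_j$. Again the first attains the maximum exactly on $E_{ij}$, and the second only within $\{\Phi\le 0\}$. So $-D-\psi$ is convex on $X\times Y_j$ for all sufficiently small $\psi$, and then $Q_j(\psi)$ is convex.

We choose $O$ so that these finitely many conditions hold. The upper regions determine $U+\psi$ on a dense subset of $X\times Y$. By continuity they determine $\psi$.
\Q

Together with Proposition \ref{family} this gives

\begin{cor}\label{dimW}
If $n\ge |G|+|H|+|\Lambda|$, then $\dim\C(\R^{p+q+1},n)\ge\dim W$.
\end{cor}

\begin{rem}\rm
The partition $\PP(0)$ is regular: it is defined by the functions $z+2g_i$, $-z+2h_j$ and $\lambda_r$. The homeomorphism $(x,y,z)\mapsto(x,y,z+\psi(x,y))$ carries its regions to those of $\PP(\psi)$. So the closed regions intersect in the same pattern throughout the family.
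\end{rem}

\begin{exa}\rm
Take $p=q=1$, $G=\max(x,-x)$, $H=\max(y,-y)$ and $\Lambda=2G+2H-1$. Then $\Phi=1-|x|-|y|$. There are two upper regions, two lower regions and four lenses, and $t\Phi^+$ is a bending for every $t$. For $x\ge 0$ we have
$$U+t\Phi^+=(1-t)|y|+(1+t)\Phi^- +t-(1+t)x,$$
which is convex when $|t|\le 1$. The other upper and lower regions behave in the same way. As $t$ varies, the central vertex moves along the $z$-axis and the lenses stay where they are.
\end{exa}

\section{Pockets.}

We now construct triples $(G,H,\Lambda)$ with few cells and many bendings.

\begin{defin}
Let $A=\max(a_1,\ldots,a_M)$ be a polyhedral function on $X$. A point $v$ is a vertex of $A$ if there is an affine function $T_v\le A$ which equals $A$ at $v$ and nowhere else. Put $I(v)=\{\alpha: a_\alpha(v)=A(v)\}$. We say that $A$, together with a chosen nonempty finite set $V$ of vertices, has type $(M,\nu,e)$ if
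$$\nu=|V|,\qquad e=\sum_{v\in V}|I(v)|.$$
\end{defin}

For an integer $L\ge 1$ and a real number $c>0$ we divide $[0,c]$ into the intervals
$$J_k=[(k-1)c/L,\ kc/L],\qquad 1\le k\le L .$$

\begin{pro}\label{wells}
Let $(A,V)$ have type $(M,\nu,e)$ and let $L\ge1$. For every sufficiently small $c>0$ there is a polyhedral function $G$ on $X$ with $|G|\le Le$ such that $u=A-G$ has the following properties.
\begin{enumerate}
\item[\rm(i)] The set $\{u\le c\}$ is a disjoint union of compact sets $\Delta_v$, $v\in V$. Moreover $v\in\Delta_v$, $u(v)=0$ and $u(\Delta_v)=[0,c]$. In particular $u\ge 0$ on $X$.
\item[\rm(ii)] For every cell $X_i$ of $G$ there are $v$ and $k$ such that $X_i\cap\{u\le c\}$ is contained in $\Delta_v$, and $u$ is affine on this set with values in $J_k$.
\end{enumerate}
\end{pro}

\Proof Put $N_v=A-T_v$. This convex function vanishes at $v$ and is positive elsewhere. Choose disjoint closed balls about the points of $V$, so small that $A=\max_{\alpha\in I(v)}a_\alpha$ on the ball about $v$. Choose $\eta>0$ such that every $N_v$ is at least $\eta$ on the boundary of its ball. By convexity $N_v\ge\eta$ outside this ball as well. Let $0<c<\eta/(L+1)$.

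Put $\theta_k=1/(k+1)$. Let $\rho:[0,\infty)\to[0,\infty)$ be the continuous piecewise affine function with $\rho(0)=0$ which has slope $\theta_k$ while its value runs through $J_k$, and keeps the slope $\theta_L$ afterwards. Let $\rho_k$ be the affine function on $\R$ which extends its $k$-th piece. The slopes decrease, so $\rho=\min_k\rho_k$ on $[0,\infty)$, and $\rho(s)\ge s/(L+1)$. Hence
$$\Delta_v=\{x:\ \rho(N_v(x))\le c\}$$
is a closed subset of the ball about $v$. These sets are therefore compact and disjoint.

Define $G$ to be the maximum of the $Le$ affine functions
$$g_{v\alpha k}=a_\alpha-\rho_k(a_\alpha-T_v),\qquad v\in V,\quad \alpha\in I(v),\quad 1\le k\le L .$$
Then $u$ is the minimum of the functions $A-g_{v\alpha k}$. Since $\rho_k$ has slope $\theta_k<1$,
\begin{equation}\label{key}
A-g_{v\alpha k}=(1-\theta_k)(A-a_\alpha)+\rho_k(N_v)\ \ge\ \rho(N_v).
\end{equation}
Equality holds exactly at the points where $a_\alpha=A$ and $\rho_k(N_v)=\rho(N_v)$.

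By (\ref{key}) we have $u>c$ outside the union of the sets $\Delta_v$. At a point of $\Delta_v$ all the functions $A-g_{v'\alpha k}$ with $v'\ne v$ exceed $c$, while equality holds in (\ref{key}) for some $\alpha\in I(v)$ and some $k$. So $u=\rho(N_v)$ on $\Delta_v$. The continuous function $\rho(N_v)$ vanishes at $v$ and exceeds $c$ outside the ball, so it takes every value in $[0,c]$. This proves (i).

Let $X_i$ be a cell of $G$, say $G=g_{v\alpha k}$ on $X_i$. If $x\in X_i$ and $u(x)\le c$, then (\ref{key}) gives $x\in\Delta_v$. So $u(x)=\rho(N_v(x))$, which means that equality holds in (\ref{key}) at $x$. The first condition for equality gives $u(x)=a_\alpha(x)-g_{v\alpha k}(x)$, an affine expression. The second, together with $u(x)\le c$, gives $u(x)\in J_k$. This proves (ii).
\Q

\begin{theorem}\label{count}
Let $(A,V)$ on $\R^p$ have type $(M,\nu,e)$, let $(A',V')$ on $\R^q$ have type $(M',\nu',e')$, and let $L\ge 1$. Then
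$$\dim\C(\R^{p+q+1},n)\ge L\nu\nu'\qquad\mbox{for all}\quad n\ge MM'+L(e+e').$$
\end{theorem}

\Proof Apply Proposition \ref{wells} to both functions with the same $L$ and $c$. We obtain $G$, $u=A-G$ and sets $\Delta_v$ in $X$, and similarly $H$, $u'=A'-H$ and sets $\Delta'_w$ in $Y$. Put
$$\Lambda(x,y)=A(x)+A'(y)-c .$$
This is a maximum of $MM'$ affine functions, so $|G|+|H|+|\Lambda|\le n$. By Corollary \ref{dimW} it is enough to find $L\nu\nu'$ linearly independent bendings.

We have
$$\Phi(x,y)=c-u(x)-u'(y).$$
Since $u$ and $u'$ are nonnegative, $\{\Phi\ge0\}$ is the disjoint union of the compact sets
$$\Omega_{vw}=\{(x,y)\in\Delta_v\times\Delta'_w:\ u(x)+u'(y)\le c\},\qquad v\in V,\ w\in V'.$$
These are the pockets. Let $t=(t_{vwk})$ be any array of $L\nu\nu'$ real numbers. Let $F_{vw}$ be the continuous function on $[0,c]$ which vanishes at $0$ and has slope $t_{vwk}$ on $J_k$. Define
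\begin{equation}\label{psi}
\psi_t(x,y)=
\begin{cases}
F_{vw}(c-u'(y))-F_{vw}(u(x)) & \mbox{on } \Omega_{vw},\\
0 & \mbox{on } \{\Phi\le 0\}.
\end{cases}
\end{equation}
The two formulas agree where both apply, because $c-u'(y)=u(x)$ there. They are continuous on finitely many closed sets which cover $X\times Y$, so $\psi_t$ is continuous.

On $E_{ij}$ we have $u\le c$ and $u'\le c$. By property (ii), $E_{ij}$ lies in a single pocket $\Omega_{vw}$, and $u$ and $u'$ are affine on it, with values in some $J_k$ and $J_l$ respectively. Then $c-u'$ takes its values in $J_{L+1-l}$. The function $F_{vw}$ is affine on $J_k$ and on $J_{L+1-l}$, so $\psi_t$ is affine on $E_{ij}$. Thus $\psi_t$ is a bending.

The map $t\mapsto\psi_t$ is linear. For $x\in\Delta_v$ the point $(x,w)$ lies in $\Omega_{vw}$, and
$$\psi_t(x,w)=F_{vw}(c)-F_{vw}(u(x)).$$
Since $u(\Delta_v)=[0,c]$, the equation $\psi_t=0$ forces every $F_{vw}$ to be constant. Hence $t=0$, and the map is injective.
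\Q

\section{Growth of the space of partitions.}

It remains to choose $A$ and $A'$. Two examples are enough.

\begin{exa}\label{ex1}\rm
For an integer $K\ge 1$ consider the function on the line
$$f_K(x)=\max_{\alpha=0,\ldots,K}(2\alpha x-\alpha^2)=x^2-\min_{\alpha=0,\ldots,K}(x-\alpha)^2 .$$
At each of the points $v=\frac12,\frac32,\ldots,K-\frac12$ exactly two of the affine functions attain the maximum, and their average serves as $T_v$. So $f_K$ has type $(K+1,K,2K)$.
\end{exa}

\begin{exa}\label{ex2}\rm
On $\R^3$ consider
\begin{align*}
A_K(x_1,x_2,x_3)&=\max\bigl(f_K(x_1)+x_3,\ f_K(x_2)-x_3\bigr)\\
&=\frac{f_K(x_1)+f_K(x_2)}2+\Bigl|x_3+\frac{f_K(x_1)-f_K(x_2)}2\Bigr| .
\end{align*}
The first expression is a maximum of $2K+2$ affine functions. Let $v_1,v_2$ be vertices of $f_K$. The second expression shows that $A_K\ge\frac12(T_{v_1}(x_1)+T_{v_2}(x_2))$, with equality exactly at the point
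$$\bigl(v_1,\ v_2,\ \tfrac12(f_K(v_2)-f_K(v_1))\bigr).$$
This point is therefore a vertex, and exactly four of the affine functions attain the maximum there. So $A_K$ has type $(2K+2,K^2,4K^2)$. Its number of vertices is quadratic in its number of cells.
\end{exa}

\begin{theorem}\label{three}
For all positive integers $K,L$ and all $n\ge (K+1)^2+4KL$,
$$\dim\C(\R^3,n)\ge K^2L .$$
In particular $\dim\C(\R^3,n)>4n-5$ for $n=1873$ and for every $n\ge 2065$.
\end{theorem}

\Proof The inequality is Theorem \ref{count} with $A=A'=f_K$. For $K=24$ and $L=13$ we get $n=1873$ and
$$K^2L=7488>7487=4n-5 .$$
If $n\ge 2065$, take $K=24$ and $L=\lfloor (n-625)/96\rfloor\ge 15$. Then $n\le 96L+720$, and so
$$4n-5\le 384L+2875<576L=K^2L .$$
\Q

\begin{theorem}\label{main}
As $n\to\infty$,
$$
\dim\C(\R^d,n)\ \ge\ (1-o(1))\cdot
\begin{cases}
n^{3/2}/(6\sqrt3) & \mbox{for } d\ge 3,\\
n^{5/3}/32 & \mbox{for } d\ge 5,\\
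n^{2}/144 & \mbox{for } d\ge 7.
\end{cases}
$$
Consequently $\dim\C(\R^d,n)=\Theta(n^2)$ for every fixed $d\ge 7$.
\end{theorem}

\Proof By Proposition \ref{family} it is enough to consider $d=3,5,7$. We apply Theorem \ref{count} to the following data, where $m$ is a positive integer.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c|c}
d & A & A' & L & MM'+L(e+e') & L\nu\nu'\\ \hline
3 & f_{2m} & f_{2m} & m & (2m+1)^2+8m^2 & 4m^3\\
5 & A_m & f_{m^2} & m & (2m+2)(m^2+1)+6m^3 & m^5\\
7 & A_m & A_m & 1 & (2m+2)^2+8m^2 & m^4
\end{array}
$$
In each case take the largest $m$ for which $MM'+L(e+e')\le n$. Then $m\sim(n/12)^{1/2}$ in the first and third rows, and $m\sim(n/8)^{1/3}$ in the second. The last column gives the lower bounds. The upper bound is (\ref{upper}).
\Q

The walls of a partition thus have many parameters which its adjacency graph does not record. In one more dimension we can make the graph record their signs. Let $\Gamma(d,n)$ be the number of graphs on $\{1,\ldots,n\}$ which are adjacency graphs of convex $n$-partitions of $\R^d$.

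\begin{theorem}\label{graphs}
The number $\log_2\Gamma(d,n)$ is $\Omega(n^{3/2})$ for $d\ge 4$, is $\Omega(n^{5/3})$ for $d\ge 6$, and is $\Theta(n^2)$ for $d\ge 8$.
\end{theorem}

\Proof Clearly $\Gamma(d,n)\le 2^{\binom n2}$, and multiplying regions by $\R$ shows that $\Gamma(d,n)$ is nondecreasing in $d$. In view of the table above it is enough to prove, in the notation of Theorem \ref{count}, that
$$\Gamma(p+q+2,n)\ge 2^{L\nu\nu'}\qquad\mbox{for}\quad n\ge 2\bigl(MM'+L(e+e')\bigr).$$

Choose $\varepsilon>0$ so small that $\psi_t$ lies in the ball $O$ of Theorem \ref{bend} whenever all entries of $t$ are $\pm\varepsilon$. For each such $t$ form a partition of $\R^{p+q+1}\times\R$ from the regions
$$S\times(0,\infty),\ \ S\in\PP(\psi_t),\qquad\mbox{and}\qquad S'\times(-\infty,0),\ \ S'\in\PP(0).$$
To get exactly $n$ regions, cut one fixed region of the second kind at the levels $-1,-2,\ldots$ of the last coordinate, and let the top piece keep its label. The regions corresponding to $S$ and $S'$ are adjacent exactly when the open convex sets $S$ and $S'$ meet.

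The sets $P_i(\psi_t)$ and $Q_j(0)$ meet exactly when $\psi_t<D-U=-2\Phi^-$ at some point of $\Int X_i\times\Int Y_j$. Since $\psi_t$ vanishes where $\Phi\le 0$, this just means that $\psi_t<0$ at such a point.

Fix $v,w,k$. By property (i) of Proposition \ref{wells} there are $x\in\Delta_v$ and $y\in\Delta'_w$ such that $u(x)<c-u'(y)$ and both numbers lie in the interior of $J_k$. These conditions are open, so we may assume that $x\in\Int X_i$ and $y\in\Int Y_j$ for some $i,j$. This choice does not depend on $t$. By property (ii), $E_{ij}\subset\Omega_{vw}$, and both $u$ and $c-u'$ take their values in $J_k$ on $E_{ij}$. Then (\ref{psi}) gives
$$\psi_t=t_{vwk}\,\Phi^+\qquad\mbox{on } X_i\times Y_j .$$
As $\Phi(x,y)>0$, the sets $P_i(\psi_t)$ and $Q_j(0)$ meet if and only if $t_{vwk}<0$. So the adjacency graph determines $t$, and we have found $2^{L\nu\nu'}$ different graphs.
\Q

\begin{rem}\rm
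Since $n!=2^{O(n\log n)}$, Theorem \ref{graphs} also holds for graphs up to isomorphism. Regular partitions have far fewer graphs. The adjacency graph of a regular $n$-partition of $\R^d$ is determined by the oriented matroid of $n+1$ vectors in $\R^{d+2}$, namely the homogenised coefficient vectors of $f_1,\ldots,f_n$ and the direction of the constant functions. For fixed $d$ there are only $2^{O(n\log n)}$ such oriented matroids \cite{GP,Alon}. Hence, for $d\ge 4$, almost none of the adjacency graphs of convex partitions is the graph of a power diagram in $\R^d$.
\end{rem}

\end{document}
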